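# Meson mass corrections and twist-4 and twist-5 contributions to the helicity amplitudes of high energy ρ-meson leptoproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the $k_T$-factorization description of $\gamma^*p\to\rho p$ beyond twist 3, at leading order in $\alpha_s$. A light-front $SL(2,\mathbb R)$ symmetry sums the kinematic meson mass corrections to all orders in $m_\rho^2/Q^2$. The result holds for all helicity amplitudes, any $t$, arbitrary distribution amplitudes, and dilute or saturated targets. At $t=t_{min}$ we also compute the remaining quark-antiquark-gluon contributions, of twist 4 for $T_{00}$ and twist 5 for $T_{11}$. They have no end-point singularities and complete the first power correction to $T_{11}/T_{00}$, up to operators with four or more partons.

## I. INTRODUCTION

The helicity amplitudes $T_{\lambda_\rho\lambda_\gamma}$ of the reaction

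$$\gamma^*(\lambda_\gamma)\,p\to\rho(\lambda_\rho)\,p \tag{1}$$

have been measured in detail at HERA [1,2]. Much of the data lies at photon virtualities of a few GeV², where the meson mass $m$ is not negligible. The parameter $\eta=m^2/Q^2$ is 0.18 at $Q^2=3.3$ GeV², and it enters the amplitudes with coefficients as large as 4.

On the theoretical side, Anikin et al. [3] described $T_{11}/T_{00}$ and $T_{01}/T_{00}$ using the twist-2 and twist-3 impact factors of Refs. [4,5]. Later studies introduced dipole cross sections [6] and other unintegrated gluon distributions [7]. The twist-2 impact factor is known at next-to-leading order [8]. The most complete twist-3 results are those of Boussarie et al. [9,10], which cover all helicities, arbitrary $t$ and saturation. Reference [9] also contains unexpanded expressions in terms of transverse-momentum-dependent correlators, but their reduction to distribution amplitudes (DAs) stops at twist 3. Each amplitude is thus known in terms of DAs only at its leading power.

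Power corrections to (1) have been modeled with meson wave functions [11], or by projecting a free quark pair on spin one [12]. In the operator product expansion, mass corrections are understood for inclusive scattering [13]. Braun and Manashov [14] defined them for off-forward Compton scattering as the contributions of conformal descendants. For vector mesons, Ball and Braun [15] obtained them to twist 4, order by order in conformal spin.

We follow the idea of Ref. [14] with a smaller symmetry group, one that the eikonal interaction respects. This gives two results which, to our knowledge, are new:

1. An all-order formula, Eq. (15), generates the mass corrections to any amplitude from its leading-power expression.
2. The remaining three-body contributions to $T_{00}$ and $T_{11}$ at relative order $1/Q^2$ are given by Eqs. (21)–(26).

We work at leading order in $\alpha_s$ with massless quarks. The first result includes all Fock components. The second omits operators with four or more partons, as does Ref. [15].

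Section II derives the impact factors. Section III applies them to the helicity amplitudes. The appendices contain the expansion of the kernels, a model for the DAs, and the integrals.

## II. IMPACT FACTORS $\gamma^*(\lambda_\gamma)\to\rho(\lambda_\rho)$

### A. Impact factor representation

For two-gluon exchange with momentum transfer $\mathbf r$,

$$T_{\lambda_\rho\lambda_\gamma}=is\int\frac{d^2\mathbf k}{(2\pi)^2}\,\frac{\Phi^{N\to N}(\mathbf k,\mathbf r)\,\Phi_{\lambda_\rho\lambda_\gamma}(\mathbf k,\mathbf r;Q^2)}{\mathbf k^2(\mathbf k-\mathbf r)^2}. \tag{2}$$

We set $\nu=|\lambda_\gamma|$ and write

$$\Phi_{\lambda_\rho\lambda_\gamma}=\mathcal N\,Q^{1-\nu}F_{\lambda_\rho\lambda_\gamma},\qquad \mathcal N=2\sqrt2\,\pi\alpha_s\,e f_\rho\,\frac{\delta^{ab}}{2N_c}. \tag{3}$$

### B. Light-front operators and distribution amplitudes

We use the gauge $A^+=0$ and the light-front formulation of eikonal scattering [16]. Parton $i$ carries a fraction $z_i$ of the meson momentum and a relative transverse momentum $\ell_i=\ell_i^1+i\ell_i^2$, with $\sum_i\ell_i=0$. We define $\bar z=1-z$, $v_i=\ell_i/z_i$ and $v_{ij}=v_i-v_j$. The labels 1, 2, 3 refer to the quark, antiquark and gluon. The transverse gluon field is $A=g(A^1+iA^2)$, and a star denotes complex conjugation. Explicit formulas refer to one quark chirality; the other follows by parity.

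An operator at $x^+=0$ is specified by a *kernel* $f$, which is one function of $(z_i,\ell_i)$ for each Fock sector. Its meson-vacuum matrix element is $\langle f\rangle$. The *twist* $\tau$ of a polynomial kernel is the number of partons plus the degree in $\ell$.

Through the equations of motion, the squared total momentum acts on kernels as

$$H=M_0^2+V+V_4,\qquad M_0^2=\sum_i\frac{|\ell_i|^2}{z_i},\qquad \langle Hf\rangle=m^2\langle f\rangle . \tag{4}$$

The term $V$ splits a parton into two, with a vertex linear in their relative velocity. The term $V_4$ splits a parton into three, with a vertex independent of transverse momenta [16]. Contractions of fields are of higher order in $\alpha_s$. Each term of $H$ raises the twist by two.

The good quark component obeys $2\,iD^-\chi=iD^*(iD^+)^{-1}iD\,\chi$, where $D=D^1+iD^2$. At linear order, $2gA^-=Av_3^*+A^*v_3$. For a two-body kernel $f(y,\ell)$ this gives

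$$Vf=f(z_1,\ell_1)\Big[A^*v_{32}+\frac{z_2}{\bar z_1}Av_{32}^*\Big]-f(\bar z_2,-\ell_2)\Big[Av_{31}^*+\frac{z_1}{\bar z_2}A^*v_{31}\Big]. \tag{5}$$

The currents $J^+$, $J^1-iJ^2$ and $J^1+iJ^2$ have the kernels

$$j_0=1,\qquad j_+=v_1^*+\frac{A^*}{\bar z_2},\qquad j_-=v_2-\frac{A}{\bar z_1}. \tag{6}$$

We label the meson polarizations by $0,\pm$ and normalize them by $\langle j_0\rangle_0=1$ and $\langle j_\pm\rangle_\pm=m$. This fixes the phases so that $T_{11}/T_{00}$ has the sign used in experiment.

Integrating the photon vertex over $x^+<0$ gives

$$G=(Q^2+H)^{-1}j,\qquad F=\langle\mathcal SG\rangle , \tag{7}$$

up to constant polarization factors in the helicity-flip amplitudes. The operator $\mathcal S$ describes the eikonal interaction. For two gluons,

$$\mathcal SG=\sum_{i<j}c_{ij}\big[G^{(r,0)}+G^{(0,r)}-G^{(k,r-k)}-G^{(r-k,k)}\big]. \tag{8}$$

In $G^{(a,b)}$ every $\ell_l$ is replaced by $\ell_l+z_lr$, and then $a$ and $b$ are subtracted from the momenta of partons $i$ and $j$. The color factor is $c_{12}=1$ for $q\bar q$. For $q\bar qg$, $c_{12}=1-c$ and $c_{13}=c_{23}=c$, where $c=N_c/(2C_F)$.

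For a saturated target, $\mathcal S$ contains one Wilson line per parton. It is still a superposition of translations in $\ell$ multiplied by color matrices, and it preserves the $z_i$.

The twist expansion is the Taylor expansion of $\mathcal SG$ in the $\ell_i$. The DAs are the densities, in the momentum fractions, of the resulting moments. At twist 2 and 3,

$$\langle1\rangle_0=\int dy\,\varphi_1,\qquad \langle v_1^*\rangle_+=m\int dy\,\varphi_T,\qquad \langle A^*\rangle_+=m\int\!Dz\,\mathcal M , \tag{9}$$

with $Dz=dz_1dz_2$. In the notation of Ref. [3], $\mathcal M=M(z_1,\bar z_2)$ and $\varphi_T(y)+\varphi_T(\bar y)=-[(y-\bar y)\varphi_1^T+\varphi_A^T]/(y\bar y)$.

### C. Reduction to primary operators

With $\partial_i=\partial/\partial\ell_i$, define

$$L=\sum_{i<j}z_iz_j(\partial_i-\partial_j)(\partial_i^*-\partial_j^*). \tag{10}$$

In transverse position space $L=-R^2/4$, where $R^2=\sum_{i<j}z_iz_j\mathbf x_{ij}^2$. This is the special conformal generator known from scale-invariant quantum mechanics [17]. It has two properties that we need.

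First, **$L$ commutes with $\mathcal S$**, because it has constant coefficients and does not act on color.

Second,

$$[L,H]=\tau-1 . \tag{11}$$

To see this, extend the kernels to unconstrained momenta by invariance under $\ell_i\to\ell_i+z_iw$. Then $L=\sum_i z_i\partial_i\partial_i^*$. On an $N$-parton kernel of degree $d$, differentiation gives $[L,M_0^2]=N-1+d=\tau-1$.

Next consider a splitting into partons $a$ and $b$. The original kernel depends only on $\ell_a+\ell_b$, so $L$ acts on it with the parent fraction $z_a+z_b$. The vertex is linear, so $L$ annihilates it. The cross terms contain $(z_a\partial_a+z_b\partial_b)v_{ab}=0$ or its conjugate. Hence $[L,V]=0$. The same argument gives $[L,V_4]=0$, which proves Eq. (11).

We call a kernel $O$ *primary* if $LO=0$. For a primary of twist $\tau$, Eq. (11) gives

$$LH^nO=n(n+\tau-2)\,H^{n-1}O . \tag{12}$$

Every polynomial kernel is a unique sum of terms $H^nO$. This follows by induction on the twist. If it holds at twist $\tau-2$, then $LH$ is invertible there, since it has positive eigenvalues by Eq. (12). For $f$ of twist $\tau$, the kernel $f-H(LH)^{-1}Lf$ is then primary. The decomposition is unique because $LHf'=0$ implies $f'=0$.

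The currents (6) are primaries of twist $2+\nu$. Put $u=Q^2$ and apply Eq. (12) to $G=\sum_n(-H)^nj/u^{n+1}$. This gives

$$LG=-\mathcal D_\nu G,\qquad \mathcal D_\nu=u\,\partial_u^2+(1-\nu)\,\partial_u . \tag{13}$$

Each Fock component of $G$ is a rational function, so Eq. (13) holds for all momenta. Since $L$ and $\mathcal D_\nu$ commute with $\mathcal S$, it also holds for $\mathcal SG$.

Now write the Taylor series as $\mathcal SG=\sum_{\tau,n}H^nO_{\tau,n}(u)$, where $O_{\tau,n}$ is a primary of twist $\tau$. Equations (12) and (13), together with uniqueness, imply

$$n(n+\tau-2)\,O_{\tau,n}=-\mathcal D_\nu O_{\tau,n-1}. \tag{14}$$

We solve this recursion and take the matrix element, in which $H\to m^2$. With $F^{(\tau)}=\langle O_{\tau,0}\rangle$, the result is

$$\boxed{\,F=\sum_\tau\sum_{n=0}^\infty\frac{(-m^2\mathcal D_\nu)^n}{n!\,(\tau-1)_n}F^{(\tau)}=\sum_\tau{}_0F_1(;\tau-1;-m^2\mathcal D_\nu)\,F^{(\tau)}\,} \tag{15}$$

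The derivatives act at fixed $\mathbf k$, $\mathbf r$, $\alpha_s$ and factorization scale. They do not act on the $x$ dependence of the target.

Conservation of $J_z$ selects even $\tau$ for $\rho_L$ and odd $\tau$ for $\rho_T$. All kernels of twist 2 and 3 are primary. Therefore $F^{(2)}$ and $F^{(3)}$ are the known impact factors [4,5,9], including their genuine twist-3 parts.

The two-body part of a primary is harmonic in $\ell$ and carries angular momentum $\pm(\tau-2)$. For $\tau\ge4$ it cannot couple to a spin-one meson. All higher terms in Eq. (15) thus involve at least three partons. Lorentz invariance relates some of their moments to the non-asymptotic part of $\varphi_1$ [15], so they cannot be dropped consistently unless $\varphi_1$ is asymptotic.

### D. Mass corrections in closed form

In position space the photon wave functions depend on $Q$ through $Q^\nu K_\nu(QR)$. This is an eigenfunction of $\mathcal D_\nu$ with eigenvalue $R^2/4$. The mass corrections to the saturation amplitudes of Refs. [9,10] are therefore obtained by inserting

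$$J_0(mR)\ \text{ for }\rho_L,\qquad \frac{2J_1(mR)}{mR}\ \text{ for }\rho_T \tag{16}$$

in both the two-body and the three-body integrands. Such Bessel functions appear as model wave functions in light-front holography [18]. Here they follow from the operator expansion.

For a power of $Q^2$, the series is hypergeometric:

$${}_0F_1(;\tau-1;-m^2\mathcal D_\nu)\,u^{-\sigma}=u^{-\sigma}\,{}_2F_1(\sigma,\sigma+\nu;\tau-1;-\eta). \tag{17}$$

To treat momentum space, note that $4\mathcal D_0$ and $4u^{-1}\mathcal D_1u$ are the radial Laplacians in the variable $Q$, in two and four dimensions. The mean of a function over a sphere of radius $a$ in $d$ dimensions is given by ${}_0F_1(;d/2;a^2\nabla^2/4)$. Taking $a=im$ and $u_\theta=Q^2-m^2+2imQ\cos\theta$, we get

$$\begin{aligned}{}_0F_1(;1;-m^2\mathcal D_0)f&=\int_0^\pi\frac{d\theta}{\pi}\,f(u_\theta),\\ {}_0F_1(;2;-m^2\mathcal D_1)f&=Q^2\int_0^\pi\frac{2\,d\theta}{\pi}\sin^2\theta\,\frac{f(u_\theta)}{u_\theta}.\end{aligned} \tag{18}$$

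The two other cases follow from ${}_0F_1(;1;m^2X)=\partial_{m^2}[m^2\,{}_0F_1(;2;m^2X)]$.

After partial fractioning in $Q^2$, the leading-power kernels are sums of poles $1/(Q^2+M^2)$ and of their derivatives in $M^2$. Define $\Lambda=[(Q^2+M^2-m^2)^2+4m^2Q^2]^{1/2}$. Each pole is then replaced by

$$\begin{aligned}
X_{00}&=\frac1\Lambda, & X_{11}=X_{1-1}&=\frac1{M^2}\Big[1-\frac{2Q^2}{\Lambda+Q^2+M^2-m^2}\Big],\\
X_{01}&=\frac{\Lambda+M^2-Q^2-m^2}{2M^2\Lambda}, & X_{10}&=\frac1{m^2}\ln\frac{\Lambda+Q^2+m^2-M^2}{2Q^2}.
\end{aligned} \tag{19}$$

The singularities in $m^2$ lie at $|m^2|=Q^2+M^2$. The series thus converge for $m<Q$ at all gluon momenta.

For asymptotic DAs and vanishing multiparton matrix elements, Eq. (19) amounts to projecting an on-shell pair of mass $m$ on spin one. This is the prescription that Ref. [12] obtained from parton-hadron duality.

### E. Impact factors of twist 4 and 5

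We now set $\mathbf r=0$, average over the azimuth of $\mathbf k$, and keep two- and three-body operators. Let $\alpha=\mathbf k^2/Q^2$ and

$$P_n(w)=1-\Big(\frac{w}{\alpha+w}\Big)^n,\qquad w_i=z_i\bar z_i,\qquad w_{ij}=\frac{z_iz_j}{z_i+z_j}. \tag{20}$$

We abbreviate

$$b=P_1,\quad p=P_2,\quad d=P_3,\quad q=2P_3-P_2,\quad h=3P_4-2P_3 .$$

A subscript $s\in\{1,2,12,13,23\}$ means that the argument is $w_s$. The calculation in Appendix A gives

$$\begin{aligned}
F_{00}^{(2)}&=\frac2{Q^2}\int dy\,\varphi_1P_1(y\bar y),\\
F_{11}^{(3)}&=\frac{2m}{Q^2}\Big[\int dy\,\varphi_TP_2(y\bar y)+\int\!Dz\,\mathcal M\,K_3\Big],\\
F_{00}^{(4)}&=\frac4{Q^4}\langle A^*K_4\rangle_0,\\
F_{11}^{(5)}&=\frac2{Q^4}\Big[\big\langle A^*\big(K_++M_0^2K_3|_{b\to d}\big)\big\rangle_++\langle A^*K_-\rangle_-\Big].
\end{aligned} \tag{21}$$

Each kernel has the color structure

$$K=E+(1-c)\,\Delta_{12}+c\,(\Delta_{13}+\Delta_{23}). \tag{22}$$

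For $K_3$, we have $E=0$ and

$$\Delta_{12}=\frac{b_{12}-\bar z_1b_1}{z_1z_3}-\frac{z_1b_2}{\bar z_2z_3},\qquad \Delta_{13}=\frac{\bar z_1b_1}{z_1z_2}-\frac{z_3b_{13}}{z_1w_2},\qquad \Delta_{23}=\frac{b_2}{\bar z_2}. \tag{23}$$

For $K_4$,

$$\begin{aligned}
E&=q_1v_{32}-\frac{z_1}{\bar z_2}q_2v_{31}, &\Delta_{12}&=\frac1{z_3}\Big[p_1v_1-\frac{z_1}{\bar z_2}p_2v_2-p_{12}v_{12}\Big],\\
\Delta_{13}&=\frac{z_3}{w_2}p_{13}v_{13}-\frac{p_1v_1}{z_2}, &\Delta_{23}&=\frac{p_2v_2}{\bar z_2}.
\end{aligned} \tag{24}$$

For $K_+$,

$$\begin{aligned}
E&=h_1v_1^*v_{32}+\frac{z_1z_2}{\bar z_2^2}h_2v_2^*v_{31},\\
\Delta_{12}&=\frac1{z_3}\Big[q_1|v_1|^2+\frac{z_1z_2}{\bar z_2^2}q_2|v_2|^2-\frac{z_2}{\bar z_3}q_{12}|v_{12}|^2\Big]\\
&\quad-\frac{v_3^*}{z_3}\Big[\frac{\bar z_1}{z_1}p_1v_1+\frac{z_1}{\bar z_2}p_2v_2+p_{12}\Big(2v_{12}-\frac{v_{12}}{\bar z_3}-\frac{v_1}{z_1}\Big)\Big],\\
\Delta_{13}&=\frac1{z_2}\Big[\frac{z_3^2}{\bar z_2^2}q_{13}|v_{13}|^2-q_1|v_1|^2\Big]+v_2^*\Big[\frac{\bar z_1p_1v_1}{z_1z_2}-\frac{z_3}{\bar z_2}p_{13}\Big(\frac{v_1}{z_1z_2}+\frac{2v_{13}}{\bar z_2}\Big)\Big],\\
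\Delta_{23}&=\frac{p_2v_2v_1^*}{\bar z_2}-\frac{z_2}{\bar z_2^2}q_2|v_2|^2 .
\end{aligned} \tag{25}$$

For $K_-$,

$$\begin{aligned}
E&=-\frac{z_1}{\bar z_1}h_1v_1v_{32}-\frac{z_1}{\bar z_2}h_2v_2v_{31}, &\Delta_{12}&=\frac{z_1}{z_3}\Big[d_{12}v_{12}^2-\frac{d_1v_1^2}{\bar z_1}-\frac{d_2v_2^2}{\bar z_2}\Big],\\
\Delta_{13}&=\frac{z_1}{z_2}\Big[\frac{d_1v_1^2}{\bar z_1}-\frac{z_3}{\bar z_2}d_{13}v_{13}^2\Big], &\Delta_{23}&=\frac{d_2v_2^2}{\bar z_2}-\frac{z_3}{\bar z_1}d_{23}v_{23}^2 .
\end{aligned} \tag{26}$$

These formulas hold for arbitrary DAs. The four twist-4 three-body DAs of Ref. [15] are, up to sign conventions, the parts of the densities of $\langle z_3A^*v_3\rangle_0$ and $\frac12\langle z_3A^*v_2\rangle_0$ that are even and odd under $1\leftrightarrow2$. The moment of $v_1$ follows from $\sum_i z_iv_i=0$. The twist-5 DAs are the densities of the second moments.

Three checks can be made directly.

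- Combining the fractions in $2K_3$ gives the coefficient of $M$ in Refs. [3,5], once $S(y_1,y_2)=-M(\bar y_2,\bar y_1)$ is used. The known twist-3 result is recovered in full.
- Let $\Pi_{ij}=\delta_{ij}/z_i-1$, so that $L\,v_iv_j^*=\Pi_{ij}$. Substituting $v_iv_j^*\to\Pi_{ij}/2$ in Eq. (25) gives $-K_3|_{b\to d}$. This is what Eq. (14) requires, although Eq. (25) was obtained without it.
- For $c=0$ and $\alpha\to\infty$, Eq. (8) reduces to $2G$, so $F$ must equal $2\langle j\rangle/(Q^2+m^2)$. The twist-4 and twist-5 kernels in Eq. (21) indeed vanish in this limit, and Eq. (15) supplies the denominator.

We finally consider the end points. The standard behavior of the DAs is fixed by the conformal spins of the fields [15]. The density of $\langle A^*X\rangle$ is $z_1z_2z_3$ times a bounded function, divided by $z_1$ if $X$ contains $v_1^*$, by $z_2$ if $X$ contains $v_2$, and by $z_3$ for each factor $v_3$.

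With these weights every term in Eqs. (23)–(26) is bounded, since $z_i\le\bar z_j$ for $i\ne j$ and $0\le P_n\le1$. The convolutions therefore converge. By dominated convergence they vanish as $\mathbf k\to0$, as gauge invariance requires.

## III. HELICITY AMPLITUDES

At $t=t_{min}$, Eq. (2) becomes $T\propto\int d\mathbf k^2\,\mathcal F(x,\mathbf k^2)\,\Phi/\mathbf k^4$, where $\mathcal F$ is the unintegrated gluon distribution.

### A. Bounds for an arbitrary gluon distribution

Assume that $\mathcal F$, $\varphi_1$ and $\varphi_T$ are non-negative and that $\eta<1$. Let $\mathcal R_L$ and $\mathcal R_T$ be the factors by which Eq. (15) multiplies the contributions of $\varphi_1$ to $T_{00}$ and of $\varphi_T$ to $T_{11}$. Then

$$\frac{1-\eta}{(1+\eta)^3}\le\mathcal R_L\le\frac1{1+\eta},\qquad \frac1{(1+\eta)^3}\le\mathcal R_T\le\frac1{1+\eta}. \tag{27}$$

To prove this, set $Q=1$ and $\kappa=M^2=\alpha/(y\bar y)$. Since $P_2=(1+\kappa\partial_\kappa)P_1$, Eq. (19) gives

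$$P_1\to\frac1{1+\eta}-\frac1\Lambda\ \ (\rho_L),\qquad P_2\to\frac1{1+\eta}-\frac2{\Lambda(\Lambda+1+\kappa-\eta)}\ \ (\rho_T). \tag{28}$$

Now $\Lambda\le1+\kappa+\eta\le(1+\eta)(1+\kappa)$, which gives the upper bounds.

Both functions in Eq. (28) vanish at $\kappa=0$. Their derivatives are $(1+\kappa-\eta)/\Lambda^3$ and $2/\Lambda^3$. We compare these with $P_1'=(1+\kappa)^{-2}$ and $P_2'=2(1+\kappa)^{-3}$, using $1+\kappa-\eta\ge(1-\eta)(1+\kappa)$. Integration over $\kappa$ gives the lower bounds.

The kernels attain the bounds for $\kappa\to0$ and $\kappa\to\infty$. At $Q^2=3.3$ GeV², $\mathcal R_L$ lies between 0.49 and 0.85 for any such gluon distribution.

### B. Helicity amplitudes $T_{11}$ and $T_{00}$ at $t=t_{min}$

To evaluate the three-body terms, we retain the quark-gluon operators of lowest dimension and all their total derivatives. These have two couplings, $\zeta_3$ and $\zeta_4$ [15]. The resulting DAs are given in Appendix B.

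We write $\mathcal F=\int\frac{d\gamma}{2\pi i}\,\tilde{\mathcal F}(x,\gamma)\,(\mathbf k^2)^{1-\gamma}$ with $0<\mathrm{Re}\,\gamma<1$. The model $\mathcal F=\mathbf k^2/(\mathbf k^2+M_N^2)$ used in Ref. [3] corresponds to $\tilde{\mathcal F}=\pi M_N^{2\gamma-2}/\sin\pi\gamma$. Leading-logarithmic BFKL evolution only multiplies $\tilde{\mathcal F}$ by a $\gamma$-dependent power of $x$.

Using Eq. (17), Euler's transformation of ${}_2F_1$, and the integrals of Appendix C, we find

$$T_{\lambda\lambda}\propto\int\frac{d\gamma}{2\pi i}\,\tilde{\mathcal F}(x,\gamma)\,\frac{\pi B(2-\gamma,2-\gamma)}{\sin\pi\gamma}\,\frac{t_{\lambda\lambda}(\gamma)}{[Q(1+\eta)]^{1+2\gamma}}, \tag{29}$$

with a common normalization and

$$\begin{aligned}
t_{00}&={}_2F_1(-\gamma,-\gamma;1;-\eta)+\eta\,C_4\,{}_2F_1(1-\gamma,1-\gamma;3;-\eta),\\
t_{11}&=\frac mQ\,\frac{(1+\gamma)(2-\gamma)}{2(1-\gamma)}\Big[(1+C_3)\,{}_2F_1(1-\gamma,-\gamma;2;-\eta)+\eta\,C_5\,{}_2F_1(2-\gamma,1-\gamma;4;-\eta)\Big].
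\end{aligned} \tag{30}$$

The omitted primaries, with $\tau\ge6$, start at relative order $\eta^2$. The coefficients are

$$\begin{aligned}
C_3&=\frac{10\,\zeta_3}3\,\frac{\gamma(15-2\gamma-5\gamma^2)+9c(1-\gamma)(1-3\gamma)}{(1+\gamma)(2-\gamma)(3-\gamma)},\\[4pt]
C_4&=\frac{20(1+\gamma)}{9(1-\gamma)(3-\gamma)}\Big\{\zeta_4(2-\gamma)\big[2\gamma^2+3c(1-\gamma)\big]\\
&\qquad+\zeta_3\big[\gamma(\gamma^2+4\gamma-9)+3c(1-\gamma)(5\gamma-1)\big]\Big\},\\[4pt]
C_5&=\frac5{18(2-\gamma)^2(3-\gamma)}\Big\{2\zeta_4\big[3c(32-20\gamma+\gamma^2-\gamma^3)-2\gamma(24-27\gamma+\gamma^2+8\gamma^3-2\gamma^4)\big]\\
&\qquad+\zeta_3\big[\gamma(84+96\gamma-97\gamma^2-8\gamma^3+5\gamma^4)-3c(44-116\gamma+79\gamma^2-28\gamma^3-3\gamma^4)\big]\Big\}.
\end{aligned} \tag{31}$$

The largest mass effect is the factor $(1+\eta)^{-1-2\gamma}$, which is common to both amplitudes. If one value of $\gamma$ dominates, it cancels in the ratio:

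$$\frac{T_{11}}{T_{00}}=\Big(\frac{T_{11}}{T_{00}}\Big)_{\rm twist\,3}\Big[1+\eta\Big(\frac{\gamma(1+\gamma)}2+\frac{C_5}{1+C_3}-C_4\Big)+O(\eta^2)\Big]. \tag{32}$$

As an illustration, take the BFKL saddle point $\gamma=1/2$ and $N_c=3$. Then

$$C_3=2.28\,\zeta_3,\qquad C_4=8.75\,\zeta_4-2.25\,\zeta_3,\qquad C_5=6.23\,\zeta_4+2.30\,\zeta_3 .$$

Table I evaluates Eqs. (29) and (30) for $m^2=0.60$ GeV² and the sum-rule values $\zeta_3=0.032$ and $\zeta_4=0.15$ [3,15], without evolution.

**Table I.** Amplitudes divided by their leading-power values at $\gamma=1/2$.

| $Q^2$ (GeV²) | Primaries kept | $T_{00}$ | $T_{11}$ | $T_{11}/T_{00}$ |
|---|---|---|---|---|
| 3.3 | $\tau=2,3$ | 0.68 | 0.73 | 1.07 |
| 3.3 | $\tau\le5$ | 0.84 | 0.85 | 1.01 |
| 8.6 | $\tau=2,3$ | 0.86 | 0.88 | 1.03 |
| 8.6 | $\tau\le5$ | 0.93 | 0.94 | 1.00 |

In this example the quark-gluon terms compensate about half of the mass correction, and the ratio is much more stable than either amplitude. This supports the use of the leading-power ratio at moderate $Q^2$ in Refs. [3,7,10].

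The coefficient $C_4$ has a pole at $\gamma=1$, proportional to $\zeta_4-2\zeta_3$. It corresponds to a term $\alpha\ln\alpha$ in the impact factor. At twist 4 and in this approximation, even $T_{00}$ cannot be written in terms of the collinear gluon distribution, although its $k_T$-factorized form is finite.

### C. Helicity amplitudes $T_{00}$ and $T_{01}$ for $t\ne t_{min}$

Let $\mathbf p_{1,\dots,4}=y\mathbf r,\ -\bar y\mathbf r,\ \mathbf k-y\mathbf r,\ \bar y\mathbf r-\mathbf k$, and let $X^a$ denote Eq. (19) at $M^2=\mathbf p_a^2/(y\bar y)$. The twist-2 impact factors with all their mass corrections are

$$\begin{aligned}\Phi_{00}&=\mathcal NQ\int dy\,\varphi_1\big[X_{00}^1+X_{00}^2-X_{00}^3-X_{00}^4\big],\\ \Phi_{01}&=\mathcal N\int dy\,\varphi_1\,\frac{y-\bar y}{2y\bar y}\sum_{a=1}^4\boldsymbol\epsilon\cdot\mathbf p_a\,X_{01}^a .\end{aligned} \tag{33}$$

For $m=0$ they reduce to those of Refs. [3,4].

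At small $\mathbf r$ and fixed $\gamma$, the leading-power $F_{01}$ scales as $u^{-1-\gamma}$. By Eq. (17), the mass corrections multiply $T_{01}/T_{00}$ by

$$\frac{{}_2F_1(1+\gamma,2+\gamma;1;-\eta)}{{}_2F_1(1+\gamma,1+\gamma;1;-\eta)}=1-(1+\gamma)\eta+O(\eta^2), \tag{34}$$

for any $\varphi_1$. This factor is 0.77 at $\gamma=1/2$ and $Q^2=3.3$ GeV². We have not computed the twist-4 primary contribution to $T_{01}$, which is of the same order in $\eta$.

## IV. CONCLUSION

The light-front special conformal generator commutes with eikonal scattering. This fixes the kinematic meson mass corrections to every helicity amplitude of $\gamma^*p\to\rho p$, to all orders in $m^2/Q^2$. They require no new nonperturbative input and can be added to existing calculations through Eq. (16) or Eq. (19).

We have also obtained the three-body twist-4 and twist-5 impact factors at $t=t_{min}$. They extend $T_{11}/T_{00}$ by one order in $1/Q^2$ beyond Refs. [3,10].

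We have not computed the primaries with four or more partons, the twist-4 and twist-5 primaries away from $t_{min}$ or with multiple scattering, or any radiative corrections. End-point convergence has been shown only for the kernels given here. Table I is an illustration for a single $\gamma$ and a truncated set of DAs, and a comparison with HERA data using realistic gluon distributions remains to be done.

## APPENDIX A: EXPANSION OF THE KERNELS

Set $Q=1$. Define $M_i^2=|\ell_i|^2/w_i$ for $i=1,2$, and $\omega_s=1/(1+M_s^2)$ for $s=0,1,2$.

For the currents $j_n$ with $n=+1,0,-1$, the two-body part of $G$ is $G_2=\omega_0\times(v_1^*,1,v_2)$. The three-body part is $G_3=\omega_0(j-VG_2)$. We use

$$M_0^2-M_1^2=w_{23}|v_{32}|^2,\qquad M_0^2-M_2^2=w_{13}|v_{31}|^2$$

to take partial fractions. The coefficient of $A^*$ in $G_3$ becomes

$$\sum_sC_s\omega_s=-\frac{\bar z_1(v_1^*)^n}{z_2z_3v_{32}^*}\,\omega_1+\frac{(-\ell_2^*/\bar z_2)^n}{z_3v_{31}^*}\,\omega_2-\frac{(v_1^*)^{n+1}}{z_2z_3v_{31}^*v_{32}^*}\,\omega_0 , \tag{A1}$$

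where $\omega_s$ is replaced by $\omega_s-1$ for $n=-1$.

The coefficient of $A$ follows from the symmetry $1\leftrightarrow2$, $\ell\leftrightarrow\ell^*$, $A\leftrightarrow-A^*$, which exchanges $j_+$ and $j_-$. It doubles the twist-4 term and produces the term $K_-$ in Eq. (21).

For each pair $ij$, with spectator $l$, we expand around $\ell_i=k$, $\ell_j=-k$, $\ell_l=0$. The azimuthal average retains definite orders in $(\ell,\ell^*)$. Since the $C_s$ depend only on $\ell^*$, the terms are

$$\begin{aligned}
n=+1,\ (0,0):&\quad C_s\,\omega_s,\\
n=0,\ (1,0):&\quad -C_s\,\delta M_s^2\,\omega_s^2,\\
n=+1,\ (1,1):&\quad -\big(\delta^*C_s\,\delta M_s^2+C_s\tilde M_s^2\big)\,\omega_s^2-C_s\hat M_s^2\,(2\omega_s^3-\omega_s^2),\\
n=-1,\ (2,0):&\quad C_s\,(\delta M_s^2)^2\,\omega_s^3 .
\end{aligned} \tag{A2}$$

Here $\delta$ and $\delta^*$ are the first-order variations in $\ell$ and $\ell^*$, and $v_i$ now denotes the small deviations. The variations of the masses are

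$$\delta M_1^2=\frac{k^*v_1}{\bar z_1},\qquad \delta M_2^2=\mp\frac{k^*v_2}{\bar z_2},\qquad \delta M_0^2=k^*v_{ij},$$

with the upper sign for the pair 12. For $s=1,2$ we have $\hat M_s^2=z_s|v_s|^2/\bar z_s$ and $\tilde M_s^2=0$. For $s=0$ we have $\hat M_0^2=w_{ij}|v_{ij}|^2$ and $\tilde M_0^2=z_l|v_l|^2/\bar z_l$. The term with $s=l$ does not contribute.

For $n=+1$, the values of $C_s$ are the coefficients in Eq. (23). Their variations are

$$\begin{aligned}
12:&\quad k^*\delta^*C_s/C_s=(-\bar z_1,\ \bar z_2,\ 2z_1-1)\,v_3^*\quad\text{for }s=1,2,0,\\
13:&\quad k^*\delta^*C_1=-\frac{\bar z_1^2\,v_2^*}{z_1z_2},\qquad k^*\delta^*C_0=\frac{z_3(z_3+2z_1z_2)\,v_2^*}{z_1z_2\bar z_2^2},\\
23:&\quad k^*\delta^*C_2=-v_1^* .
\end{aligned}$$

At the expansion point $\omega_s=w_s/(\alpha+w_s)$ for $s=1,2$, and $\omega_0=w_{ij}/(\alpha+w_{ij})$. Equation (8) subtracts Eq. (A2) from its value at $k=0$, which replaces $\omega^a$ by $P_a$. This gives the $\Delta_{ij}$ of Eqs. (23)–(26).

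The two-body kernels expand as

$$\tfrac12\mathcal SG_2=b-qM_0^2+\dots\quad(n=0),\qquad \tfrac12\mathcal SG_2=(v_1^*\text{ or }v_2)\,(p-hM_0^2+\dots)\quad(n=\pm1).$$

The terms in $M_0^2$ belong to $HO_{2,1}$ and $HO_{3,1}$. Subtracting these descendants leaves the three-body terms $Vq$, $V(hv_1^*)$ and $V(hv_2)$. Their $A^*$ components are the kernels $E$. The three-body part of $O_{3,1}$ produces the term $M_0^2K_3|_{b\to d}$ in Eq. (21).

## APPENDIX B: DISTRIBUTION AMPLITUDES

Three-body matrix elements can be expanded in the free form factors of conformal operators, which are orthogonal on the phase space [19]. We keep the lowest operator, $\bar\psi g\tilde G_{\mu\nu}\gamma_\rho\gamma_5\psi$, of dimension five. The Gegenbauer moments of $\varphi_1$ are proportional to matrix elements of divergences of twist-2 operators [14,15]. These are conformal operators of dimension six or more, so $\varphi_1=6y\bar y$ in this truncation.

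Set $m=1$. Up to normalization, parton $i$ has the spinors $(1,v_i)$ and $(-v_i^*,1)$. Contracting them with an auxiliary spinor $(1,\vartheta)$ gives two spin-one triplets:

$$\begin{aligned}\mathsf a(\vartheta)&=v_{32}(\vartheta-v_1^*)(1+\vartheta v_3),\\ \mathsf s(\vartheta)&=(1+v_1^*v_3)(1+\vartheta v_2)(1+\vartheta v_3)+\tfrac13\mathsf a(\vartheta).\end{aligned} \tag{B1}$$

The triplet $\mathsf a$ has geometric twist 4. The triplet $\mathsf s$ is symmetric in the spinors of partons 2 and 3 and has geometric twist 3. The relative phases of the three polarizations are fixed by the current, $(\vartheta-v_1^*)(1+\vartheta v_2)$, whose components have matrix elements $-1,2,1$. We therefore define

$$6\zeta_3\,\mathsf s+\tfrac12\zeta_4\,\mathsf a=W_+-\vartheta W_0-\vartheta^2W_- .$$

The density of $\langle A^*X\rangle_\lambda$ is $\varrho\,\overline{XW_\lambda^*}$, where $\varrho=120z_1z_2z_3$. The overline averages over the sphere $M_0^2=1$ at fixed $z_i$. The average of $N$ factors $v_i$ and $N$ factors $v_j^*$ is the permanent of the corresponding matrix $\Pi_{ij}$, divided by $(N+1)!$.

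With $\xi_i=\Pi_{i3}-\Pi_{i2}$ and $f_i=\Pi_{i3}$, the densities are

$$\begin{aligned}
\langle A^*\rangle_+:&\quad 3\zeta_3\,\varrho,\\
\langle A^*v_i\rangle_0:&\quad -\varrho\Big[\frac{\zeta_4}3\xi_i+2\zeta_3\Big(f_i-\frac{\xi_i}3\Big)\Big],\\
\langle A^*v_iv_j^*\rangle_+:&\quad \varrho\Big[2\zeta_3\Pi_{ij}+\zeta_3\Big(f_i-\frac{\xi_i}3\Big)\Pi_{1j}-\frac{\zeta_4}{12}\xi_i\Pi_{1j}\Big],\\
\langle A^*v_iv_j\rangle_-:&\quad \varrho\Big[\Big(\frac{\zeta_3}6-\frac{\zeta_4}{12}\Big)(\xi_if_j+f_i\xi_j)-\frac{\zeta_3}2f_if_j\Big].
\end{aligned} \tag{B2}$$

The known twist-3 relations [3,15] then give $\varphi_T=3\bar y^2+20\zeta_3\bar y^2(1-7y)$.

The second line of Eq. (B2) reproduces the lowest moments $\phi_0=(\zeta_4-\zeta_3)/3$ and $\tilde\psi_0=(2\zeta_3+\zeta_4)/3$ of Ref. [20]. This identifies our couplings with the standard ones.

One relation at the next conformal spin differs. In the notation of Ref. [20] we find $\phi_1+\phi_2-2\tilde\psi_2=+\zeta_3$, while its Eq. (3.20) gives $-\zeta_3$ for $\tilde\omega_3=0$. With our sign the density of $\langle A^*\ell_1\rangle_0$ vanishes as $z_1^2$, as its conformal spin requires. The difference concerns only the $\zeta_3$ term of the model and does not affect Sec. II.

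## APPENDIX C: INTEGRATION OVER $\mathbf k$ AND THE MOMENTUM FRACTIONS

The $\mathbf k$ integral is

$$\int_0^\infty\frac{d\alpha}{\alpha^{1+\gamma}}P_n(w)=\frac{\pi\,w^{-\gamma}}{\sin\pi\gamma}\,\frac{(1+\gamma)_{n-1}}{(n-1)!}. \tag{C1}$$

Apart from the factor $\pi/\sin\pi\gamma$, each function of Sec. II E becomes $w_s^{-\gamma}$ times a weight:

$$b=1,\qquad p=1+\gamma,\qquad d=\tfrac12(1+\gamma)(2+\gamma),\qquad q=p^2,\qquad h=pd .$$

Terms containing $w_i$ are integrated first at fixed $z_i$. Terms containing $w_{ij}$ factorize in the variables $z_i=xy$, $z_j=x\bar y$. We define $\beta=2-\gamma$, $\beta'=3-\gamma$ and

$$I_0=B(\beta,\beta),\qquad I_1=\int dy\,\frac{\bar y^2}{(y\bar y)^\gamma}=\frac{\beta I_0}{1-\gamma},\qquad I_2=I_0+I_1 .$$

Table II lists $\int Dz\,z_1z_2z_3$ of each term. The brackets indicate the substitutions. For $K_4$ and $K_+$, $v_i\to\xi_i$ or $f_i$, and $v_j^*\to\Pi_{1j}$. For $K_-$, $v_iv_j\to\xi_if_j+f_i\xi_j$ or $f_if_j$.

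**Table II.** Integrated kernels.

| | $E$ | $\Delta_{12}$ | $\Delta_{13}$ | $\Delta_{23}$ |
|---|---|---|---|---|
| $K_3$ | $0$ | $U\equiv\frac{I_2}{\beta'}-\frac{I_1}2+\frac{I_0}{12}$ | $U'\equiv\frac{I_1}2-\frac{I_0}4-\frac{I_1}{\beta'}$ | $\frac{I_0}{12}$ |
| $K_4[\xi]$ | $\frac{qI_0}3$ | $p(\frac{I_1}3-\frac{I_2}{\beta'})$ | $-\frac{pI_0}{\beta'}$ | $-\frac{pI_1}6$ |
| $K_4[f]$ | $\frac{qI_0}{12}$ | $-\frac{pI_0}{12}$ | $pI_0(\frac14-\frac1{\beta'})$ | $-\frac{pI_0}{12}$ |
| $K_+[\xi]$ | $h(I_1-\frac{2I_0}3)$ | $q(\frac{I_0}3-\frac{I_2}\beta)+p(\frac{2I_2}{\beta'}-\frac{I_2}\beta-\frac{I_1}3)$ | $-\frac{qI_1}\beta-\frac{2pI_0}{\beta\beta'}$ | $-\frac{qI_0}6-p(\frac{I_2}2-\frac{I_1}6)$ |
| $K_+[f]$ | $h(\frac{I_1}2-\frac{5I_0}{12})$ | $pU-q(\frac{I_1}2-\frac{5I_0}{12})$ | $q(\frac{I_1}2-\frac{I_0}4-\frac{I_1}\beta)+p(U'-\frac{2I_0}{\beta\beta'})$ | $-\frac{(q+5p)I_0}{12}$ |
| $K_-[\xi f]$ | $\frac{h(I_1+2I_0)}3$ | $-\frac{2dI_1}3$ | $-\frac{2dI_1}{\beta'}$ | $d(\frac{I_1}3-\frac{4I_2}{\beta\beta'})$ |
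| $K_-[ff]$ | $\frac{5hI_0}{12}$ | $-\frac{5dI_0}{12}$ | $d(\frac{I_0}4-\frac{I_1}{\beta'})$ | $d(\frac{I_0}{12}-\frac{I_2}{\beta\beta'})$ |

The asymptotic two-body terms are $6I_0$ for $T_{00}$ and $3pI_1$ for $T_{11}$. Combining each row according to Eq. (22) and inserting Eq. (B2) in Eq. (21), we obtain

$$\begin{aligned}
3pI_1\,C_3&=\zeta_3\big[20p\,(I_1-\tfrac72I_0)+360K_3\big],\\
6I_0\,C_4&=-80\big[(\zeta_4-2\zeta_3)K_4[\xi]+6\zeta_3K_4[f]\big],\\
3pI_1\,C_5&=-10\zeta_4\big(K_+[\xi]+K_-[\xi f]\big)\\
&\quad+20\zeta_3\big(6K_+[f]-2K_+[\xi]-6dK_3+K_-[\xi f]-3K_-[ff]\big).
\end{aligned} \tag{C2}$$

These reduce to Eq. (31).
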